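\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Infl}{Inf}
\DeclareMathOperator{\id}{id}
\newcommand{\dec}{^{\mathrm{dec}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A spatial approach to natural imprimitivity]
{A Spatial Approach to the Naturality of Imprimitivity Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
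Echterhoff, Kaliszewski, Quigg and Raeburn proved that the imprimitivity
bimodules of Green and Mansfield are natural equivalences between
crossed-product functors, compatibly with the canonical actions and
coactions. We give a short proof of their three main theorems.

Each bimodule is realized as the closed span of a copy of the coefficient
algebra times a space of operators which depends only on the groups. One
identity, which moves the coefficients across this space, gives both the
imprimitivity theorem and its naturality. Equivariance follows because all
the actions and coactions are implemented by unitaries.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Rieffel \cite{Rie}, an imprimitivity theorem has meant a
Morita equivalence. One algebra carries the representations from which we
induce, a second records the extra structure that induced representations
possess, and a bimodule joins the two. When a closed subgroup $H$ of a locally
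compact group $G$ acts on a $C^*$-algebra $A$, Green's bimodule \cite{Gre}
joins $A\times_rH$ to $(\Ind A)\times_rG$. When $G$ coacts normally on $A$ and
$N$ is a closed normal subgroup, Mansfield's bimodule \cite{Man,KQ} joins
$A\times G/N$ to $A\times G\times_rN$.

In nonabelian duality one needs to know how these equivalences vary with $A$.
Echterhoff, Kaliszewski, Quigg and Raeburn \cite{EKQR} proved that they are
\emph{natural}. Write $\sL$ and $\sR$ for the two crossed-product
constructions and $\sT(A)$ for the bimodule between them. Then every
equivariant right-Hilbert bimodule ${}_AX_B$ gives an isomorphism
\[
\sT(A)\otimes_{\sR(A)}\sR(X)\cong\sL(X)\otimes_{\sL(B)}\sT(B)
\]
which respects the canonical actions and coactions. Their proof factors $X$
into a homomorphism and a partial imprimitivity bimodule. It treats the first
factor by constructing maps into multiplier bimodules and the second by means
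of linking algebras. For coactions, the work takes place in Mansfield's dense
subalgebra and relies on his estimates.

Two other routes have since been found. The first goes through proper actions
and generalized fixed-point algebras \cite{KQR,HKRW}. It allows subgroups
which are not normal, but its functors take values in a category without
actions or coactions, and \cite{HKRW} again uses factorization and linking
algebras. In the same circle of ideas, Buss and Echterhoff \cite{BE}
construct Mansfield's bimodule, with its action and coaction, without his
estimates. The second route is that of Vaes \cite{Vae}, who obtains covariant
and natural imprimitivity theorems for locally compact quantum groups from an
induction theory based on von Neumann algebras.

The proof given here consists of multiplying spaces of operators. Consider
Mansfield's theorem. For $f\in C_c(G)$ the formula
$(z_f\xi)(s,n)=f(sn^{-1})\xi(s)$ defines an operator
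$L^2(G)\to L^2(G\times N)$. These operators span a closed space $Z$ with
$[Z^*Z]=C_0(G/N)$ and $[ZZ^*]=C_0(G)\times_rN$, where brackets denote closed
linear span. The coaction puts a copy $X_1$ of $X$ on the domain of $Z$ and a
copy $X_2$ on its range, and a few lines show that
\[
[X_2Z]=[ZX_1].
\]
For $X=A$ this space is Mansfield's bimodule. For general $X$ it is both
sides of the naturality isomorphism. Green's theorems follow from the same
identity for the operators $L^2(H)\to L^2(G)$ with kernels $f(sh^{-1})$.

The ingredients have precedents. Hilbert modules of operators built from
square-integrable vectors are studied by Meyer \cite{Mey}. Building the
bimodule from the one for scalar coefficients is a theme of both \cite{Vae}
and \cite{BE}. The slicing argument for the displayed identity goes back to
Baaj and Skandalis \cite{BS}, and is the one which shows that twisted tensor
products are $C^*$-algebras \cite{Vae,NV,MRW}; indeed, $[X_2Z]$ is a twisted
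tensor product of $X$ and $Z$. Of these works \cite{Vae} is the closest to
ours. Our contribution is to see that this one identity, used in suitable
representations, proves the theorems of \cite{EKQR} outright.

\subsection*{Outline}
Sections~\ref{sec-bimod} and~\ref{sec-cat} express composition of morphisms
as multiplication of operators. Section~\ref{sec-fun} recalls the functors
and represents them on Hilbert space. Section~\ref{sec-nat} states the three
theorems, reduces them to the exchange identity, and verifies that identity
for actions and for coactions.

\subsection*{Epilogue}
From \cite{EKQR} we take only the definitions of the categories, functors and
bimodules. The imprimitivity theorems themselves are reproved along the way,
and Mansfield's subalgebra is used only to recognize our bimodule as his. As
in \cite{EKQR}, there are no separability, amenability or fullness
hypotheses, crossed products are reduced, and coactions are normal. We make
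no claim about full crossed products.

\section{Concrete right-Hilbert bimodules}\label{sec-bimod}

Throughout, $H$ is a closed subgroup and $N$ a closed normal subgroup of a
locally compact group $G$. We write $dh$ for left Haar measure and $d'h$ for
its image under inversion. All $L^2$-spaces and integral kernels refer to the
\emph{right} Haar measure $d'h$; this changes no crossed product and removes
most modular functions. We use the unitary representations
\begin{gather*}
(\lambda_k\xi)(h)=\Delta_H(k)^{1/2}\xi(k^{-1}h)\ \text{ on }L^2(H),\qquad
(\rho_r\xi)(s)=\xi(sr)\ \text{ on }L^2(G),\\
(c_r\xi)(n)=\Delta_{G,N}(r)^{1/2}\xi(r^{-1}nr)\ \text{ on }L^2(N),
\end{gather*}
where $k\in H$, $r\in G$, and
$\int_Nf(n)\,dn=\Delta_{G,N}(r)\int_Nf(r^{-1}nr)\,dn$. We put
$C_r^*(H)=\lambda(C^*(H))$. Functions act on $L^2$-spaces by multiplication,
and functions on $G/H$ are viewed as functions on $G$. An operator on some
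factors of a tensor product keeps its name when extended by the identity on
the others. In spaces $C_c$, density and continuity refer to uniform
convergence with supports in a fixed compact set.

A \emph{right-Hilbert bimodule} ${}_AX_B$ is a Hilbert $B$-module, not
necessarily full, on which $A$ acts nondegenerately by adjointable operators.
Thus $[AX]=X=[XB]$.

\begin{defn}
We call ${}_AX_B$ \emph{concrete} if $A$ and $B$ act faithfully and
nondegenerately on Hilbert spaces $\cH_A$ and $\cH_B$, and
$X\subseteq\mathcal B(\cH_B,\cH_A)$, with module actions given by
multiplication and $\langle x,y\rangle=x^*y$.
\end{defn}

Every $X$ can be made concrete. Choose $\cH_B$, let $\cH_A$ be the direct sum
of $X\otimes_B\cH_B$ and a faithful nondegenerate representation of $A$, and
let $x$ act by $\xi\mapsto x\otimes\xi$. If $D$ is a nondegenerate
$C^*$-algebra of operators, then
$M(X\otimes D)=\mathcal L(B\otimes D,X\otimes D)$ becomes the space of
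operators $m$ with $m(B\otimes D)\subseteq X\otimes D$ and
$m^*(X\otimes D)\subseteq B\otimes D$.

To treat a bimodule and its coefficients together, we let $E$ stand for each
of $A$, $X$, $B$, and we let $\cH$ stand for whichever of $\cH_A$, $\cH_B$ a
formula requires.

\begin{lem}\label{lem-prod}
If ${}_AX_B$ and ${}_BY_C$ are concrete, with the same representation of $B$,
then $x\otimes y\mapsto xy$ is an isomorphism of $X\otimes_BY$ onto $[XY]$.
\end{lem}

\begin{proof}
We have $(xy)^*(x'y')=y^*(x^*x')y'$.
\end{proof}

\section{The categories}\label{sec-cat}

An \emph{action} on ${}_AX_B$ consists of strongly continuous actions on $A$,
$X$ and $B$ which preserve the bimodule operations. We write $\gamma$ for all
three. A \emph{nondegenerate coaction} consists of maps
$\zeta\colon E\to M(E\otimes C^*(G))$ which preserve the operations, satisfy
$(\zeta\otimes\id)\zeta=(\id\otimes\delta_G)\zeta$ with
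$\delta_G(s)=s\otimes s$, and satisfy
\begin{equation}\label{eq-nondeg}
[\zeta(E)(1\otimes C^*(G))]=[(1\otimes C^*(G))\zeta(E)]=E\otimes C^*(G).
\end{equation}
(In \cite{EKQR} the first of these spans is written for $X$ as
$[\zeta(X)(B\otimes C^*(G))]$. This is the same space, because $X=[XB]$.)
For a unitary representation $u$ of $G$ we put $\zeta^u=(\id\otimes u)\zeta$.
A coaction on an algebra is \emph{normal} if $\zeta^\lambda$ is injective.

The objects of $\cA(G)$, $\cC(G)$ and $\cA\cC(G)$ are $C^*$-algebras carrying,
respectively, an action, a nondegenerate normal coaction, or one of each.
Morphisms are isomorphism classes of right-Hilbert bimodules with the
corresponding structure. They are composed by balanced tensor product. The
tensor product of coactions $\zeta$ and $\eta$ sends $x\otimes y$ to
$\Theta(\zeta(x)\otimes\eta(y))$, where
$\Theta((x\otimes d)\otimes(y\otimes d'))=(x\otimes y)\otimes dd'$.

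We let $C^*(G)$ act on the space $\cU$ of its universal representation. For a
unitary representation $u$ of $G$ on $K$, let $W^H_u$ be multiplication by
$h\mapsto u_h$ on $L^2(H,K)$. We omit $u$ when it is the universal
representation. Direct calculation gives
\begin{equation}\label{eq-absorb}
W^H_u\lambda_h(W_u^H)^*=\lambda_h\otimes u_h\qquad(h\in H).
\end{equation}
By the coaction identity, $(\zeta^\lambda\otimes u)\zeta$ and
$(\zeta^u\otimes\lambda)\zeta$ both equal $\zeta^{\lambda\otimes u}$, up to
the order of the tensor factors. Hence, for $X$ concrete,
\begin{equation}\label{eq-cov}
(\zeta^\lambda\otimes u)\zeta(e)=(\zeta^u\otimes\lambda)\zeta(e)
=W^G_u\,\zeta^\lambda(e)\,(W^G_u)^*\qquad(e\in E).
\end{equation}

An action on a concrete bimodule is \emph{implemented} by unitary
representations $U^A$, $U^B$ on $\cH_A$, $\cH_B$ if $\gamma_r(e)=U_reU_r^*$.
A coaction is \emph{implemented} by unitaries $W^A$, $W^B$ on
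$\cH_A\otimes\cU$, $\cH_B\otimes\cU$ if $\zeta(e)=WeW^*$. For $e\in X$ the
superscript is $A$ on the left and $B$ on the right.

\begin{lem}\label{lem-equiv}
In Lemma~\textup{\ref{lem-prod}}, suppose that $X$ and $Y$ carry actions, or
coactions, implemented by unitaries which agree for $B$. Then the tensor
product action, or coaction, on $[XY]$ is implemented by the unitaries for
$A$ and $C$.
\end{lem}

\begin{proof}
Under Lemma~\ref{lem-prod} the map $\Theta$ becomes multiplication of
operators. So the tensor product coaction sends $xy$ to $\zeta(x)\eta(y)$,
and the middle unitaries cancel. The same happens for actions.
\end{proof}

\section{The functors}\label{sec-fun}

In this section $X$ is concrete. We recall each construction and then
represent it on a convenient Hilbert space.

\subsection{Actions}
Let $\gamma$ be an action of $H$. The crossed product $E\times_rH$ is the
completion of $C_c(H,E)$ in the reduced norm, with
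\[
x*y(h)=\int_Hx(k)\gamma_k(y(k^{-1}h))\,dk,\qquad
\langle x,y\rangle(h)=\int_H\gamma_{k^{-1}}(x(k)^*y(kh))\,dk.
\]
The inflated dual coaction $\Infl\hat\gamma$ of $G$ sends $x$ to
$h\mapsto x(h)\otimes h$. If $H=N$ and $\gamma$ is restricted from $G$, the
decomposition action is
$\gamma\dec_r(x)(n)=\Delta_{G,N}(r)\gamma_r(x(r^{-1}nr))$.

Write $\wt e$ for multiplication by $h\mapsto\gamma_{h^{-1}}(e)$ on
$L^2(H,\cH)$.

\begin{lem}\label{lem-reg}
The map $x\mapsto\int_H\wt{x(k)}\lambda_k\,dk$ identifies $E\times_rH$ with
$[\wt E\,C_r^*(H)]$, and $W^H$ implements $\Infl\hat\gamma$. If $H=N$ and
$\gamma$ is restricted from an action of $G$ implemented by $U$, then
$U\otimes c$ implements $\gamma\dec$.
\end{lem}

\begin{proof}
For $A$ and $B$ this is the regular representation. Since
$\lambda_k\wt e\lambda_k^*=\wt{\gamma_k(e)}$, the map preserves products and
inner products, so it is isometric for $X$ too. The unitary $W^H$ commutes
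with $\wt e$ and satisfies \eqref{eq-absorb}. Conjugation by $U_r\otimes c_r$
sends $\wt e$ to $\wt{\gamma_r(e)}$ and $\lambda_n$ to $\lambda_{rnr^{-1}}$.
\end{proof}

Substituting $k=hh'^{-1}$ shows that $x\in C_c(H,E)$ acts with kernel
\begin{equation}\label{eq-kernel}
(h,h')\mapsto\Delta_H(k)^{1/2}\gamma_{h^{-1}}(x(k)),\qquad k=hh'^{-1}.
\end{equation}

\subsection{Induced actions}
Call a bounded continuous function $\psi\colon G\to E$ \emph{equivariant} if
$\psi(sh)=\gamma_{h^{-1}}(\psi(s))$ for $h\in H$. The space $\Ind E$ consists
of the equivariant functions with $\|\psi(\cdot)\|\in C_0(G/H)$. It has
pointwise operations, and $G$ acts by left translation. Its values at any
$s\in G$ are dense in $E$: the function $t\mapsto\int_Hf(th)\gamma_h(e)\,dh$
is close to $e$ at $s$ when $f\ge0$ is supported near $s$ and
$\int_Hf(sh)\,dh=1$.

\begin{lem}\label{lem-ind}
Multiplication and $\lambda$ on $L^2(G,\cH)$ identify $(\Ind E)\times_rG$
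with $[(\Ind E)\,C_r^*(G)]$, and $W^G$ implements the dual coaction.
\end{lem}

\begin{proof}
Multiplication makes $\Ind X$ concrete. In the representation of
Lemma~\ref{lem-reg} on $L^2(G\times G,\cH)$, the function $\psi$ multiplies by
$(s,t)\mapsto\psi(ts)$ and $\lambda$ acts on $t$. The unitary
$\xi(s,t)\mapsto\xi(s,ts^{-1})$ commutes with $\lambda$ and turns $\psi(ts)$
into $\psi(t)$. So that representation is a multiple of the stated one. The
last assertion follows from \eqref{eq-absorb}.
\end{proof}

\subsection{Coactions}
Let $\zeta$ be a coaction of $G$, and let $q$ be the regular representation of
$G/N$, viewed as a representation of $G$. The crossed product $E\times G/N$
is $[\zeta^q(E)\,C_0(G/N)]$, acting on $L^2(G/N,\cH)$. The inflated dual
action of $G$ fixes $\zeta^q(E)$ and translates $C_0(G/N)$ on the right. The
decomposition coaction $\zeta\dec$ sends $\zeta^q(e)\phi$ to
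$(\zeta^q\otimes\id)\zeta(e)\,\phi$.

\begin{lem}\label{lem-quot}
Suppose that $X$ is concrete on spaces of the form $L^2(G,\cH)$, that $W^G$
implements $\zeta$, and that $U$ is a unitary representation of $G$ on $\cH$
such that $U\otimes\rho$ commutes with $E$. Then $\zeta^q(e)\phi\mapsto e\phi$
identifies $E\times G/N$ with $[E\,C_0(G/N)]$. Moreover, $W^G$ implements
$\zeta\dec$, and $U\otimes\rho$ implements the inflated dual action.
\end{lem}

\begin{proof}
Put $V=U\otimes\rho$. Conjugation by $(W_q^G)^*$ sends $\zeta^q(e)$ to $e$,
and sends $\phi$ to multiplication by $(s,tN)\mapsto\phi(stN)$. As
operator-valued functions of $tN$, these are $V_teV_t^*$ and $V_t\phi V_t^*$.
So a $*$-polynomial in the generators $\zeta^q(e)$ and $\phi$ becomes the
strongly continuous function $tN\mapsto V_tpV_t^*$, where $p$ is the same
polynomial in the operators $e$ and $\phi$. This function has norm $\|p\|$,
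which proves the first assertion. The others hold because $W^G$ commutes with
$\phi$, while $V_t$ commutes with $e$ and translates $\phi$.
\end{proof}

The faithfulness asserted here is known for algebras; see
\cite[Lemma~3.2]{KQ} and \cite[Appendix~A]{EKQR}.

\section{The natural equivalences}\label{sec-nat}

\subsection{Statement of the main results}

An imprimitivity bimodule is determined by its right inner product and its
left action, so we record only these. It is part of each theorem that the
formulas given below define an action or a coaction.

For an action $\alpha$ of $H$, Green's bimodule $V_H^G(A)$ is the completion
of $C_c(G,A)$, where for $b\in C_c(G,\Ind A)$
\begin{equation}\label{eq-green}
\begin{split}
\langle x,y\rangle(h)&=\Delta_H(h)^{-1/2}\int_Gx(s)^*\alpha_h(y(sh))\,d's,\\
b\cdot x(s)&=\int_Gb(r)(s)\,x(r^{-1}s)\Delta_G(r)^{1/2}\,dr.
\end{split}
\end{equation}
Its coaction is $\delta_V(x)(s)=x(s)\otimes s$.

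\begin{thm}[{\cite[Theorem 4.1]{EKQR}}]\label{thm-ind}
The bimodules $(V_H^G(A),\delta_V)$ form a natural equivalence between the
functors $\cA(H)\to\cC(G)$ which send $(A,\alpha)$ to
\[
\bigl((\Ind A)\times_rG,\ \widehat{\Ind\alpha}\bigr)
\quad\text{and}\quad
\bigl(A\times_rH,\ \Infl\hat\alpha\bigr).
\]
\end{thm}

For an action $\alpha$ of $G$, Green's bimodule $X_N^G(A)$ is a copy of
$V_N^G(A)$, in which $x\in C_c(G,A)$ corresponds to
$s\mapsto\alpha_{s^{-1}}(x(s))$. The algebra $A\times_rG\times G/N$ acts on
it by letting $a\in A$ and $\phi\in C_0(G/N)$ act as the multipliers
$s\mapsto\alpha_{s^{-1}}(a)$ and $\phi$ of $\Ind A$, and letting $G$ act as
before. The coaction $\delta_X$ is the copy of $\delta_V$, and the action,
which comes from \cite{Ech}, is
$\alpha^X_r(x)(s)=\Delta_{G,N}(r)^{1/2}x(sr)$.

\begin{thm}[{\cite[Theorem 4.2]{EKQR}}]\label{thm-green}
The bimodules $(X_N^G(A),\alpha^X,\delta_X)$ form a natural equivalence
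between the functors $\cA(G)\to\cA\cC(G)$ which send $(A,\alpha)$ to
\[
\bigl(A\times_rG\times G/N,\ \Infl\widehat{\hat\alpha|},\ \hat\alpha\dec\bigr)
\quad\text{and}\quad
\bigl(A\times_rN,\ \alpha\dec,\ \Infl\widehat{\alpha|}\bigr).
\]
\end{thm}

For a nondegenerate normal coaction $\delta$, let $\cD\subseteq A\times G$ be
the union of the spaces $[\delta^\lambda(\delta_\omega(A))\,C_K(G)]$. Here
$\delta_\omega=(\id\otimes\omega)\delta$ for a compactly supported element
$\omega$ of the Fourier algebra, and $C_K(G)$ consists of the continuous
functions supported in a compact set $K$. Mansfield's bimodule $Y_{G/N}^G(A)$
is the completion of $\cD$, where for $b\in C_c(N,\cD)$
\begin{equation}\label{eq-mans}
\langle x,y\rangle=\int_N\hat\delta_n(x^*y)\,dn,\qquad
b\cdot y=\int_Nb(n)\hat\delta_n(y)\Delta_N(n)^{1/2}\,dn.
\end{equation}
The first integral is a weak one, with value in
$[\delta^\lambda(A)C_0(G/N)]\cong A\times G/N$. The action is
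$\alpha_r^Y(y)=\Delta_{G,N}(r)^{1/2}\hat\delta_r(y)$, and the coaction, which
comes from \cite{ER}, is $\delta_Y(y)=(y\otimes1)(W^G)^*$.

\begin{thm}[{\cite[Theorem 4.3]{EKQR}}]\label{thm-mans}
The bimodules $(Y_{G/N}^G(A),\alpha^Y,\delta_Y)$ form a natural equivalence
between the functors $\cC(G)\to\cA\cC(G)$ which send $(A,\delta)$ to
\[
\bigl(A\times G\times_rN,\ \hat\delta\dec,\ \Infl\widehat{\hat\delta|}\bigr)
\quad\text{and}\quad
\bigl(A\times G/N,\ \Infl\widehat{\delta|},\ \delta\dec\bigr).
\]
\end{thm}

In \cite{EKQR} the last two theorems are stated with domain $\cA\cC(G)$. That
form follows by composing with the forgetful functors.

\subsection{The exchange technique}

Let $Z\subseteq\mathcal B(K_1,K_2)$ be a closed subspace with $[ZZ^*Z]=Z$, and
put $P=[ZZ^*]$ and $Q=[Z^*Z]$. For $i=1,2$ let $X_i$ be a concrete
$A_i$--$B_i$ bimodule on the spaces $\cH\otimes K_i$. Assume the
\emph{exchange identity}
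\begin{equation}\label{eq-exch}
[E_2Z]=[ZE_1]\qquad(E=A,X,B).
\end{equation}
Call this space $\sT(E)$, and put $\sL(E)=[E_2P]$ and $\sR(E)=[E_1Q]$.

\begin{prop}\label{prop-exch}
The space $\sT(A)$ is an $\sL(A)$--$\sR(A)$ imprimitivity bimodule, and
likewise for $B$. Moreover,
\[
[\sT(A)\sR(X)]=\sT(X)=[\sL(X)\sT(B)].
\]
\end{prop}

\begin{proof}
Using \eqref{eq-exch} and $[PZ]=Z=[ZQ]$, we find
\begin{align*}
[\sT(A)\sR(X)]&=[ZA_1X_1Q]=[ZX_1Q]=[X_2ZQ]=\sT(X),\\
[\sL(X)\sT(B)]&=[X_2PZB_1]=[X_2ZB_1]=[ZX_1B_1]=\sT(X).
\end{align*}
With $A$ in place of $X$ and $B$, the same lines show that $\sT(A)$ is
invariant under $\sL(A)$ and $\sR(A)$. Finally,
\begin{align*}
[\sT(A)\sT(A)^*]&=[ZA_1Z^*]=[A_2ZZ^*]=\sL(A),\\
[\sT(A)^*\sT(A)]&=[Z^*A_2Z]=[A_1Z^*Z]=\sR(A).\qedhere
\end{align*}
\end{proof}

In our applications $\sL(X)$ and $\sR(X)$ are the concrete bimodules of
Section~\ref{sec-fun}. Lemma~\ref{lem-prod} then gives
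\begin{equation}\label{eq-nat}
\sT(A)\otimes_{\sR(A)}\sR(X)\cong\sT(X)\cong\sL(X)\otimes_{\sL(B)}\sT(B).
\end{equation}
Equivariance of this isomorphism reduces to a property of $Z$.

\begin{prop}\label{prop-equiv}
\textup{(i)} Suppose that $\sR(E)$ and $\sL(E)$ carry coactions implemented by
$W_1$ and $W_2$, where each $W_i$ has the form $W^H$ for a tensor factor
$L^2(H)$ of $K_i$. Suppose that $W_2$ commutes with $E_2$ and that
\begin{equation}\label{eq-Zco}
[W_2ZW_1^*\,C^*(G)]=[C^*(G)\,W_2ZW_1^*]=Z\otimes C^*(G).
\end{equation}
Then $t\mapsto W_2tW_1^*$ is a compatible nondegenerate coaction on $\sT(A)$
and on $\sT(B)$.

\textup{(ii)} Suppose that $\sR(E)$ and $\sL(E)$ carry actions implemented by
$U\otimes\sigma_1$ and $U\otimes\sigma_2$, that $U\otimes\sigma_2$ commutes
with $E_2$, and that $z\mapsto\sigma_2(r)z\sigma_1(r)^*$ is a strongly
continuous action on $Z$. Then
$az\mapsto a\,\sigma_2(r)z\sigma_1(r)^*$, for $a\in A_2$ and $z\in Z$,
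defines a compatible action on $\sT(A)$, and likewise for $B$.

When \textup{(i)} holds, or both \textup{(i)} and \textup{(ii)} hold, $\sT(A)$
and $\sT(B)$ are invertible morphisms in $\cC(G)$, or in $\cA\cC(G)$, and
\eqref{eq-nat} is an isomorphism in the sense of that category.
\end{prop}

\begin{proof}
In (i) the map sends $az$ to $a\,W_2zW_1^*$. Multiplying \eqref{eq-Zco} by
$A_2$ therefore gives \eqref{eq-nondeg} for $\sT(A)$, and this also shows that
the map takes values in $M(\sT(A)\otimes C^*(G))$. It preserves the bimodule
operations because the $W_i$ are unitary. Both sides of the coaction identity
are given by the same formula $t\mapsto W_2tW_1^*$, with each multiplication
by $h$ replaced by multiplication by $h\otimes h$.

In (ii) the map is
$t\mapsto(U_r\otimes\sigma_2(r))\,t\,(U_r\otimes\sigma_1(r))^*$. So it is
isometric and compatible, and it is continuous in $r$ on the elements $az$.

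By Lemma~\ref{lem-equiv}, both tensor products in \eqref{eq-nat} induce on
$\sT(X)$ the action and coaction implemented by the unitaries for $\sL(A)$
and $\sR(B)$. So \eqref{eq-nat} is equivariant for both at once. The same
lemma shows that $\sT(A)^*$, with the unitaries in the opposite order, is an
inverse for $\sT(A)$.
\end{proof}

To prove each theorem we now choose $Z$, verify these hypotheses, and identify
$\sT(A)$ with the named bimodule together with its action and coaction. This
last step shows that the choice of $\cH$, which depends on $X$, is immaterial.

\subsection{Green's Theorem for induced algebras}

Let $\gamma$ be a strongly continuous isometric action of $H$ on a closed
space $E$ of operators. For $x\in C_c(G,E)$, let
$v_x\colon L^2(H,\cH)\to L^2(G,\cH)$ be the integral operator with kernel
\[
(s,h)\mapsto\gamma_{h^{-1}}(x(sh^{-1})),
\]
defined at first on $C_c(H,\cH)$. For $x,y\in C_c(G,A)$ and $k=hh'^{-1}$, the
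substitution $s\mapsto sh$ shows that $v_x^*v_y$ has kernel
\[
\int_G\alpha_{h^{-1}}(x(sh^{-1}))^*\alpha_{h'^{-1}}(y(sh'^{-1}))\,d's
=\alpha_{h^{-1}}\Bigl(\int_Gx(s)^*\alpha_k(y(sk))\,d's\Bigr).
\]
By \eqref{eq-kernel} and \eqref{eq-green}, this says that
\begin{equation}\label{eq-vip}
v_x^*v_y=\langle x,y\rangle\in A\times_rH.
\end{equation}
In particular, $v_f$ is bounded for scalar $f\in C_c(G)$. For any $E$,
comparing kernels gives $\|v_x\|\le\|x\|_\infty\|v_f\|$ when $f\ge0$ and $f=1$
on the support of $x$. So $x\mapsto v_x$ is continuous. We also read off from
the kernels that
\begin{equation}\label{eq-vrules}
v_f\,\wt e=v_{fe},\qquad \psi\,v_x=v_{\psi x},\qquad
\lambda_rv_x=\Delta_G(r)^{1/2}v_{x(r^{-1}\cdot)},
\end{equation}
where $\psi$ is equivariant and either $x$ is scalar or both $\psi$ and $x$
are $A$-valued. Let $Z$ be the closure of $\{v_f:f\in C_c(G)\}$.

\begin{lem}\label{lem-Zgreen}
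We have $Q=C_r^*(H)$, $P=[C_0(G/H)C_r^*(G)]$ and $[PZ]=Z$. Condition
\eqref{eq-Zco} holds with $W_1=W^H$ and $W_2=W^G$.
\end{lem}

\begin{proof}
As $f$ runs through an approximate identity, $\langle f,g\rangle$ converges to
$\Delta_H^{-1/2}g|_H$, and every element of $C_c(H)$ has this form. So
\eqref{eq-vip} gives $Q=C_r^*(H)$.

The operator $v_fv_g^*$ has kernel $\int_Hf(sh)\overline{g(th)}\,dh$. It
therefore equals $\int_Gb(r,\cdot)\lambda_r\,dr$, where
\[
b(r,sH)=\Delta_G(r)^{-1/2}\int_Hf(sh)\overline{g(r^{-1}sh)}\,dh.
\]
The functions $\Delta_G(r)^{-1/2}f(s)\overline{g(r^{-1}s)}$ span a dense
subspace of $C_c(G\times G)$, and integration over $H$ maps that space
continuously onto $C_c(G\times G/H)$. This identifies $P$. Now $[PZ]=Z$
follows from \eqref{eq-vrules} by using approximate identities.

The operator $W^Gv_f(W^H)^*$ has kernel $f(sh^{-1})sh^{-1}$. Multiplying on
the right or left by $d\in C^*(G)$ gives $v_x$, with $x(s)=f(s)sd$ or
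$x(s)=f(s)ds$ and with the trivial action on $C^*(G)$. Pointwise
multiplication by $s$ is a bijection of $C_c(G,C^*(G))$ preserving norms and
supports. So each of the two families spans a dense subspace, and
\eqref{eq-Zco} follows.
\end{proof}

\begin{lem}\label{lem-exchgreen}
Let $E_2$ be a linear space of equivariant functions $G\to E$ whose values at
each point are dense in $E$. Then
\[
[E_2Z]=[\,v_x:x\in C_c(G,E)\,]=[Z\wt E].
\]
\end{lem}

\begin{proof}
By a partition of unity, each of the families $f\psi$ with $\psi\in E_2$, and
$fe$ with $e\in E$, spans a dense subspace of $C_c(G,E)$. Now apply
\eqref{eq-vrules}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ind}]
Let ${}_AX_B$ carry an action of $H$, and make it concrete. Take $E_1=\wt E$
and $E_2=\Ind E$. Lemma~\ref{lem-exchgreen} gives \eqref{eq-exch}. Since
$[(\Ind E)C_0(G/H)]=\Ind E$, Lemmas~\ref{lem-reg}, \ref{lem-ind}
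and~\ref{lem-Zgreen} give
\[
\sL(E)=(\Ind E)\times_rG,\qquad\sR(E)=E\times_rH,
\]
with coactions implemented by $W^G$ and $W^H$. As $W^G$ commutes with $E_2$,
Proposition~\ref{prop-equiv}(i) applies.

The map $x\mapsto v_x$ has dense range in $\sT(A)$. It preserves the inner
product by \eqref{eq-vip} and the left action by \eqref{eq-vrules}, so it
identifies $V_H^G(A)$ with $\sT(A)$. Finally, $W^Gv_x(W^H)^*$ has kernel
$\alpha_{h^{-1}}(x(sh^{-1}))\otimes sh^{-1}$, so the coaction is $\delta_V$.
\end{proof}

\subsection{Green's Theorem for induced representations}

\begin{proof}[Proof of Theorem~\ref{thm-green}]
Let ${}_AX_B$ carry an action $\gamma$ of $G$. We may make $X$ concrete with
$\gamma$ implemented by some $U$: replace any realization by $e\mapsto\wt e$
and take $U=\lambda$. Use the space $Z$ above with $H=N$. Let $E_1$ and $E_2$
consist of the functions $s\mapsto\gamma_{s^{-1}}(e)$, $e\in E$, on $N$ and on
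$G$ respectively. Lemma~\ref{lem-exchgreen} gives \eqref{eq-exch}.

By Lemma~\ref{lem-reg}, $\sR(E)=E\times_rN$, with coaction and action
implemented by $W^N$ and $U\otimes c$. By the same lemma,
$E\times_rG=[E_2C_r^*(G)]$, with coaction implemented by $W^G$. This space
commutes with $U\otimes\rho$, so Lemma~\ref{lem-quot} gives
\[
E\times_rG\times G/N=[E_2\,C_r^*(G)\,C_0(G/N)]=\sL(E),
\]
with coaction and action implemented by $W^G$ and $U\otimes\rho$. Both of
these commute with $E_2$. The substitution $n\mapsto r^{-1}nr$ gives
\begin{equation}\label{eq-vact}
\rho_rv_fc_r^*=\Delta_{G,N}(r)^{1/2}v_{f(\cdot\,r)}.
\end{equation}
Hence both parts of Proposition~\ref{prop-equiv} apply.

As in the preceding proof, $\sT(A)$ is $V_N^G(A)$ with the coaction
$\delta_V$, and $A$, $C_0(G/N)$ and $G$ act on it as in the definition of
$X_N^G(A)$. The element $fa$ of $X_N^G(A)$ corresponds to $a_2v_f$, where
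$a_2(s)=\alpha_{s^{-1}}(a)$. So by \eqref{eq-vact} the action is $\alpha^X$.
\end{proof}

\subsection{Mansfield's Theorem}

For coactions the exchange identity holds for every space $Z$ on which $G$
acts continuously. The next lemma takes the place of Mansfield's estimates.

\begin{lem}\label{lem-exchco}
Let $\zeta$ be a nondegenerate coaction on a concrete bimodule. Let $u_1$ and
$u_2$ be unitary representations of $G$ on $K_1$ and $K_2$, and let
$Z\subseteq\mathcal B(K_1,K_2)$ be a closed subspace on which
$z\mapsto u_2(s)zu_1(s)^*$ is a strongly continuous action. Then
\[
[\zeta^{u_2}(E)Z]=[Z\zeta^{u_1}(E)].
\]
\end{lem}

\begin{proof}
Let $S$ be the space of operators $\eta\mapsto\xi\otimes\eta$, for
$\xi\in L^2(G)$, which insert a tensor factor $L^2(G)$. Put $J=\zeta^\lambda(E)$
and $\Omega_i=W^G_{u_i}$. Since $[C_r^*(G)S]=S$, condition \eqref{eq-nondeg}
gives
\begin{equation}\label{eq-slice}
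[S^*JS]=[S^*(E\otimes C_r^*(G))S]=E.
\end{equation}
Apply $\zeta^{u_i}$ to this equation and use \eqref{eq-cov}. We obtain
\[
[\zeta^{u_i}(E)]=[S^*\Omega_iJ\Omega_i^*S].
\]
In $\cH\otimes L^2(G)\otimes K_i$ the space $J$ acts on the first two factors
and $Z$ on the third, so they commute.

The hypothesis on $Z$ gives $\Omega_2\,C_0(G,Z)\,\Omega_1^*=C_0(G,Z)$. Now
$C_0(G,Z)=[C_0(G)Z]$, the algebra $C_0(G)$ commutes with $\Omega_i$, and
$[C_0(G)S]=S$. Hence
\begin{align*}
[\Omega_2^*SZ]&=[\Omega_2^*C_0(G,Z)S]=[C_0(G,Z)\Omega_1^*S]=[Z\Omega_1^*S],\\
[S^*\Omega_2Z]&=[S^*\Omega_2C_0(G,Z)]=[S^*C_0(G,Z)\Omega_1]=[ZS^*\Omega_1].
\end{align*}
We can therefore move $Z$ from right to left in three steps:
\[
[S^*\Omega_2J\Omega_2^*SZ]=[S^*\Omega_2JZ\Omega_1^*S]
=[S^*\Omega_2ZJ\Omega_1^*S]=[ZS^*\Omega_1J\Omega_1^*S].\qedhere
\]
\end{proof}

For $f\in C_c(G)$ define $z_f\colon L^2(G)\to L^2(G\times N)$ by
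\[
(z_f\xi)(s,n)=f(sn^{-1})\xi(s).
\]
Then $z_f^*z_g$ is multiplication by $s\mapsto\int_N(\bar fg)(sn)\,dn$. So
$z_f$ is bounded and depends continuously on $f$. The same is true for
$f\in C_c(G,C^*(G))$. From now on $Z$ is the closure of
$\{z_f:f\in C_c(G)\}$. We let $N$ act on $C_0(G)$ by right translation, so
that $\wt\phi(s,n)=\phi(sn^{-1})$. The following rules are immediate:
\begin{equation}\label{eq-zrules}
\begin{aligned}
\wt\phi\,z_f&=z_{\phi f},&
(1\otimes\lambda_n)z_f&=\Delta_N(n)^{1/2}z_{f(\cdot\,n)},\\
(\lambda_r\otimes1)z_f\lambda_r^*&=z_{f(r^{-1}\cdot)},\qquad&
(\rho_r\otimes c_r)z_f\rho_r^*&=\Delta_{G,N}(r)^{1/2}z_{f(\cdot\,r)}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem-Zmans}
We have $Q=C_0(G/N)$, $P=[\wt{C_0(G)}\,C_r^*(N)]$ and $[PZ]=Z$. Condition
\eqref{eq-Zco} holds with $W_1=W^G$ and $W_2=W^N$.
\end{lem}

\begin{proof}
Integration over $N$ maps $C_c(G)$ onto $C_c(G/N)$, which identifies $Q$. In
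the variables $n,n'$ the operator $z_fz_g^*$ has kernel
$f(sn^{-1})\overline{g(sn'^{-1})}$. By \eqref{eq-kernel} it is the element
\[
(k,s)\mapsto\Delta_N(k)^{-1/2}f(s)\overline{g(sk)}
\]
of $C_c(N\times G)\subseteq C_0(G)\times_rN$. These elements span a dense
subspace, because $(k,s)\mapsto(s,sk)$ embeds $N\times G$ as a closed subset
of $G\times G$. This identifies $P$, and $[PZ]=Z$ follows from
\eqref{eq-zrules}. Finally,
\begin{equation}\label{eq-zco}
W^Nz_f(W^G)^*=z_F,\qquad\text{where }F(s)=f(s)s^{-1},
\end{equation}
since $ns^{-1}=(sn^{-1})^{-1}$. So \eqref{eq-Zco} follows as in
Lemma~\ref{lem-Zgreen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mans}]
Let $({}_AX_B,\zeta)$ represent a morphism of $\cC(G)$, and make it concrete.
Put $E_1=\zeta^\lambda(E)$ on $L^2(G,\cH)$ and $E_2=E_1\otimes1$ on
$L^2(G\times N,\cH)$. By \eqref{eq-zrules}, Lemma~\ref{lem-exchco} applies
with $u_1=\lambda$ and $u_2=\lambda\otimes1$, and it gives \eqref{eq-exch}.

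Because the coefficient coactions are normal, $X_1$ is a concrete copy of $X$.
Its coaction is implemented by $W^G$, by \eqref{eq-cov}, and it commutes with
$\rho$. So Lemma~\ref{lem-quot} gives $\sR(E)=E\times G/N$, with coaction and
action implemented by $W^G$ and $\rho$. By definition
$E\times G=[E_1C_0(G)]$, and $\rho$ implements the dual action. So
Lemmas~\ref{lem-reg} and~\ref{lem-Zmans} give
\[
E\times G\times_rN=[E_2\,\wt{C_0(G)}\,C_r^*(N)]=\sL(E),
\]
with coaction and action implemented by $W^N$ and $\rho\otimes c$. Both of
these commute with $E_2$. By \eqref{eq-zrules} and Lemma~\ref{lem-Zmans}, both
parts of Proposition~\ref{prop-equiv} apply, with $U=1$.

It remains to recognize $\sT(A)$. Suppose that $y\in A\times G$ satisfies
$y=yg$ for some $g\in C_c(G)$. This holds for every $y\in\cD$, with $g=1$ on
the relevant compact set. Put
\[
z_y=\wt y\,z_g\in[A_2\,\wt{C_0(G)}\,Z]=\sT(A).
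\]
Then $(z_y\xi)(n)=\hat\delta_{n^{-1}}(y)\xi$ for $\xi\in L^2(G,\cH)$, so $z_y$
does not depend on $g$. It follows that
\[
z_x^*z_y=\int_N\hat\delta_n(x^*y)\,dn,\qquad
\wt b\,(1\otimes\lambda_n)z_y=\Delta_N(n)^{1/2}z_{b\hat\delta_n(y)}
\quad(b\in A\times G).
\]
For fixed $g$ the map $y\mapsto z_y$ is bounded, so we may integrate the
second formula over a compact subset of $N$. Thus $y\mapsto z_y$ preserves
the operations \eqref{eq-mans}.

For $y=\delta^\lambda(a)f$ we have $z_y=(\delta^\lambda(a)\otimes1)z_f$.
Taking vectors from $C_c(G)$ in \eqref{eq-slice} shows that the spaces
$\delta_\omega(A)$ densely span $A$. So $\cD$ has dense image, and
$Y_{G/N}^G(A)\cong\sT(A)$. On these generators, \eqref{eq-zrules} and
\eqref{eq-zco} show that the action and coaction of $\sT(A)$ are $\alpha^Y$
and $\delta_Y$.
\end{proof}

\begin{rem}
The theorems presuppose that the constructions of Section~\ref{sec-fun}
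preserve composition. We have not used this, and it follows from the same
calculus. Apply Lemma~\ref{lem-exchgreen} to $X^*$, or Lemma~\ref{lem-exchco}
to $Z^*$, to get $[Z^*X_2]=[X_1Z^*]$. Hence $[X_1Q]=[Z^*X_2Z]=[QX_1]$. Given
${}_AX_B$ and ${}_BY_C$, choose $\cH_C$, $\cH_B$, $\cH_A$ in that order so
that both are concrete. Since $\sL(E)=[ZE_1Z^*]$, we get
\begin{align*}
[\sR(X)\sR(Y)]&=[X_1Y_1Q]=\sR([XY]),\\
[\sL(X)\sL(Y)]&=[ZX_1QY_1Z^*]=[ZX_1Y_1Z^*]=\sL([XY]).
\end{align*}
These identifications are equivariant by Lemma~\ref{lem-equiv}.
\end{rem}

\begin{rem}
Lemmas~\ref{lem-exchco} and~\ref{lem-Zmans} do not use normality of $N$. So
for every closed subgroup $H$, Proposition~\ref{prop-exch} gives a natural
Morita equivalence between $A\times G\times_rH$ and the crossed product
$[\delta^\lambda(A)C_0(G/H)]$ by the homogeneous space. For full bimodules,
a naturality theorem of this kind is proved in \cite{HKRW}.
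\end{rem}

\end{document}
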